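\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Ind}{\operatorname{Ind}}

\begin{document}
\baselineskip 13pt

\title[arbitrary operator groups and Fitting height]{arbitrary groups of operators\\ and the Fitting height}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20D10, 20D45, 20C20}
\keywords{noncoprime action, Fitting height, fixing size, abnormal subgroup}

\begin{abstract}
Let a finite group $A$ act on a finite solvable group $G$. Suppose that the trivial $A$-module occurs at most $m$ times as a composition factor of each chief factor of $GA$ below $G$, where $m\geq1$. We show that the Fitting height of $G$ is $O(1+\log(m|A|))$. The action need not be coprime, and $A$ need not be nilpotent or even solvable. It follows that the Fitting height is always bounded in terms of $|A|$ and the fixing size of the action, and that it is at most logarithmic in the order of any abnormal subgroup.
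\end{abstract}

\maketitle

\section{introduction}

Throughout, groups are finite and $\log$ is taken to base $2$. Let $A$ act on a solvable group $G$. We write $h(G)$ for the Fitting height of $G$ and $\ell(A)$ for the length of a longest chain of subgroups of $A$.

There are two classical situations in which a shortage of fixed points bounds $h(G)$. The first is coprime action. For solvable $A$, Thompson \cite{Th} bounded $h(G)$ in terms of $\ell(A)$ and $h(C_G(A))$, and Turull \cite{Tu} obtained $h(G)\leq 2\ell(A)+h(C_G(A))$. A recent theorem of Turull and Yang, which we quote from \cite{EG2}, gives $h(G)\leq\ell(A)$ for every coprime action with $C_G(A)=1$. The second situation is that of a nilpotent group $A$ with $C_G(A)=1$. Here Dade \cite{Da} gave a bound exponential in $\ell(A)$, and Jabara \cite{Ja} a quadratic one for cyclic $A$. Outside these situations $C_G(A)$ does not control $h(G)$: by Bell and Hartley \cite{BH}, every nonnilpotent group acts fixed point freely on solvable groups of arbitrarily large Fitting height.

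As a substitute for $C_G(A)$, Ercan and G\"ulo\u{g}lu \cite{EG1,GE} introduced the \emph{fixing size} $\mathbf c(G;A)$, the number of factors in an $A$-composition series of $G$ on which $A$ acts trivially. It equals $\ell(C_G(A))$ for a coprime action, and it vanishes when $A$ is nilpotent and $C_G(A)=1$. This raises the problem of bounding $h(G)$ in terms of $A$ and $\mathbf c(G;A)$. For nilpotent $A$, the bound $2\ell(A)+\mathbf c(G;A)$ is proved in \cite{GE} when $|A|$ and $|G|$ have at most one common prime divisor and $A$ normalizes a suitable Hall subgroup. For cyclic $A$ and $G$ of odd order, the bound $\ell(A)+\mathbf c(G;A)$ is proved in \cite{EG2}. For a nonnilpotent group acting noncoprimely we know of no general bound, even if $\mathbf c(G;A)=0$.

We solve the problem for all $A$. In fact it suffices to count trivial factors in one chief factor at a time. For an $A$-module $V$, let $t_A(V)$ be the number of trivial factors in a composition series of $V$. Our main result, proved in Section 4, is the following.

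\begin{theorem}\label{A}
Let $G$ be a solvable normal subgroup of a group $\Gamma$, and let $A$ be any subgroup of $\Gamma$. Suppose that $m\geq 1$ and that $t_A(V)\leq m$ for every chief factor $V$ of $\Gamma$ below $G$. Then
$$h(G)\leq 1207\log|A|+2\log m+25.$$
\end{theorem}

Section 5 contains two consequences. The first is the answer to the problem above.

\begin{theorem}\label{B}
Let any group $A$ act on a solvable group $G$. Then
$$h(G)\leq 1207\log|A|+2\log\max\{1,\mathbf c(G;A)\}+25.$$
In particular, $h(G)\leq 1207\log |A|+25$ if $A$ acts fixed point freely on every $A$-invariant section of $G$.
\end{theorem}

Recall that $A\leq\Gamma$ is \emph{abnormal} if $g\in\langle A,A^g\rangle$ for all $g\in\Gamma$. The Carter subgroups of a solvable group are its nilpotent abnormal subgroups, and the main theorem of \cite{Da} says that they bound the Fitting height. For a bound in terms of the order, nilpotency turns out to be unnecessary.

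\begin{theorem}\label{C}
If $A$ is an abnormal subgroup of a group $\Gamma$, then $h(G)\leq 1209\log|A|+25$ for every solvable normal subgroup $G$ of $\Gamma$.
\end{theorem}

Example \ref{ex} shows that the logarithmic growth in $|A|$ and in $m$ is best possible. We have not tried to optimize the constants. Note also that our bounds involve $\log|A|$ rather than $\ell(A)$. They do not settle the conjecture that $h(G)\leq \ell(A)$ for a nilpotent fixed point free group $A$, and the special results quoted above can be stronger where they apply.

Turull and Yang study the stabilizers in $A$ of the translates of a linear functional, and Ercan and G\"ulo\u{g}lu follow them in \cite{EG2}. We take this idea from the account in \cite{EG2}. Instead of looking for one translate with a small stabilizer, we estimate the \emph{average} order of the stabilizers and show that it decays exponentially along the lower Fitting series. Neither invariant Sylow subgroups nor regular orbits are then needed. Sections 2 and 3 provide the estimates.

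\section{elements of small rank}

For a solvable group $X$, put $X_0=X$ and let $X_{i+1}$ be the nilpotent residual of $X_i$. Thus $[X_{i+1},X_i]=X_{i+1}$, and $h(X)$ is the least $i$ with $X_i=1$. If $x$ acts on an elementary abelian group $W$, its \emph{rank} $r_W(x)$ is the dimension of $[W,x]$ over the prime field.

\begin{lemma}\label{linear}
A solvable subgroup of $GL(n,p)$, $n\geq 1$, has Fitting height at most $5+2\log n$.
\end{lemma}

\begin{proof}
A completely reducible solvable linear group of degree $n$ has derived length at most $8+\frac52\log_3(n/8)$, by \cite[Theorem 3.9]{MW}. Apply this to the action on the direct sum of the composition factors, whose kernel is a $p$-group. The Fitting height is at most $9+\frac52\log_3(n/8)\leq 5+2\log n$.
\end{proof}

The next lemma is in the spirit of Flavell's work \cite{Fl} on groups generated by a conjugacy class.

\begin{lemma}\label{generation}
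Let $R$ be a solvable group of Fitting height $d$, generated by a normal subset $\mathcal Y$. Then some set of at most $d$ elements of $\mathcal Y$ generates a subgroup of Fitting height $d$.
\end{lemma}

\begin{proof}
We use induction on $|R|$. We may assume that $d\geq2$ and that every proper quotient of $R$ has Fitting height less than $d$. Then $R$ has a unique minimal normal subgroup $V$, and $V=C_R(V)$. If $V$ is a $p$-group, then $O_p(R/V)=1$. By induction there are $y_1,\ldots,y_{d-1}\in\mathcal Y$ generating a subgroup $L$ with $h(LV/V)=d-1$.

Put $D/V=(LV/V)_{d-2}$. This nontrivial group lies in the nilpotent normal subgroup $(R/V)_{d-2}$ of $R/V$, so it is a $p'$-group. Hence $U=[V,D]$ is a nontrivial $L$-invariant subgroup with $C_U(D)=1$. Choose $j$ and $u\in U$ with $[y_j,u]\neq1$, and put $J=\langle L,y_j^u\rangle$. Then $JV=LV$ and $J\cap U\neq1$. As $J_{d-2}$ maps onto $D/V$, we have $[J\cap U,J_{d-2}]=J\cap U$. So $J_{d-2}$ is not nilpotent, and $h(J)=d$.
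\end{proof}

\begin{lemma}\label{rank}
Let $W$ be elementary abelian and let $L\leq GL(W)$ be generated by elements of rank at most $k$, where $k\geq1$. Then $h(N)\leq 17+4\log k$ for every solvable normal subgroup $N$ of $L$.
\end{lemma}

\begin{proof}
The commutators $[n,x]$ with $n\in N$, $x\in L$ and $r_W(x)\leq k$ have rank at most $2k$. They form a normal subset of $L$ generating $R=[N,L]$. Put $d=h(R)$, so that $h(N)\leq d+1$. We may assume that $d\geq16$.

By Lemma \ref{generation}, some $d$ of these commutators generate a group $J$ of Fitting height $d$. Then $\dim[W,J]\leq 2kd$, and the kernel of $J$ on $[W,J]$ is abelian. Lemma \ref{linear} gives
$$d\leq 6+2\log(2kd)\leq 8+2\log k+d/2,$$
whence $d\leq16+4\log k$.
\end{proof}

\section{groups of class at most two}

When $x$ permutes a set $\Omega$, we write $f_\Omega(x)$ for the proportion of points that it fixes. The quadratic function in the proof of the next lemma also appears, for cyclic operator groups, in \cite[Proposition 2.3]{EG2}.

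\begin{lemma}\label{ratio}
Let $L$ act on a set $\Omega$, and let $P$ be a normal $q$-subgroup of $L$ that is transitive on $\Omega$ and satisfies $\Phi(P)\leq Z(P)$. For $\omega\in\Omega$ put $W=P/P_\omega\Phi(P)$. Then $L$ acts on $W$ by conjugation, and the following hold for $x\in L$:
\begin{enumerate}
\item[(a)] $f_\Omega(x)\leq 2^{-r_W(x)}$;
\item[(b)] if $x$ acts nontrivially on $\Omega$, then $f_\Omega(x)\leq 3/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $Z=\Phi(P)$. The subgroup $P_\omega Z$ is normal in $P$, so it does not depend on $\omega$ and is normal in $L$. We may therefore assume that $x$ fixes $\omega$. The $Z$-orbits on $\Omega$ have equal size and are permuted regularly by $W$, and $x$ fixes exactly $|C_W(x)|$ of them. This gives (a).

For (b) we may now assume that $x$ centralizes $W$. For $g\in P$ put $c(g)=gxg^{-1}x^{-1}\in P_\omega Z$. Then $x$ fixes $\omega g$ if and only if $c(g)\in P_\omega$. Since $Z$ is central in $P$, there is a homomorphism $\pi:P_\omega Z\to Z/(Z\cap P_\omega)$ with kernel $P_\omega$. Write its target additively and put $F(g)=\pi(c(g))$. From $c(gy)=g\,c(y)\,g^{-1}c(g)$ we obtain
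$$F(gy)-F(g)=F(y)+\pi\bigl(c(y)^{-1}g\,c(y)\,g^{-1}\bigr)\qquad(g,y\in P).$$
As $x$ moves some point, we can fix $y$ with $F(y)\neq0$. The right side is then a nonzero constant plus a homomorphism in $g$, because $P$ has class at most two. So it is nonzero for at least half of the elements $g\in P$. It follows that $F$ is nonzero on at least a quarter of $P$.
\end{proof}

The number $t_A(V)$ is unchanged by dualizing $V$ and by extending the field. Moreover
\begin{equation}\label{ind}
t_A(\Ind_S^AU)\geq t_S(U)\qquad\text{for } S\leq A,
\end{equation}
since every permutation module has a trivial submodule.

The next lemma produces trivial factors. The character estimate in its proof is well known (compare \cite{Is1}), and estimates of this kind were used in the coprime case by Hartley and Isaacs \cite{HI}. If $P$ is a $p'$-group, we identify $\Irr(P)$ with the set of irreducible Brauer characters of $P$ in characteristic $p$.

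\begin{lemma}\label{weil}
Let $S$ act on a $q$-group $P$ with $\Phi(P)\leq Z(P)$, and let $\theta\in\Irr(P)$ be $S$-invariant. Put $M=P/Z(\theta)$ and $C=C_S(P/\ker\theta)$. Let $V$ be a module for $P\rtimes S$ over $\overline{\mathbb F}_p$, $p\neq q$, whose restriction to $P$ affords a multiple of $\theta$. Suppose that $C_V(C)\neq0$ and that
$$\sum_{x\in S\setminus C}2^{-r_M(x)/2}\leq |C|/2 .$$
Then $t_S(V)\geq\theta(1)/(2|S|)$.
\end{lemma}

\begin{proof}
The group $M$ is elementary abelian of order $\theta(1)^2$, by \cite[Theorem 2.31]{Is2}. A complex representation affording $\theta$ determines a projective representation of $S$, which lifts to a finite central extension $\widetilde S$ of $S$. Thus $\theta$ extends to a character $\chi$ of $P\rtimes\widetilde S$. Let $\mathcal X$ afford $\chi$. By Schur's lemma, the inverse image $\widetilde C$ of $C$ acts in $\mathcal X$ by scalars, say through the linear character $\lambda$.

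As $g$ runs over a transversal for $Z(\theta)$ in $P$, the matrices $\mathcal X(g)$ form a basis of the full matrix algebra. For $x\in\widetilde S$, conjugation by $\mathcal X(x)$ permutes this basis, up to roots of unity, as $x$ permutes $M$. Taking traces gives $|\chi(x)|^2\leq|C_M(x)|$, and hence $|\chi(x)|\leq\theta(1)2^{-r_M(x)/2}$. Therefore every $\psi\in\Irr(\widetilde S)$ lying over $\lambda$ satisfies
\begin{equation}\label{mult}
[\chi_{\widetilde S},\psi]\geq\frac{\theta(1)\psi(1)}{|S|}\Bigl(|C|-\sum_{x\in S\setminus C}2^{-r_M(x)/2}\Bigr)\geq\frac{\theta(1)}{2|S|}.
\end{equation}

Let $E$ be a reduction of $\mathcal X$ modulo $p$, and let $\bar\lambda$ be the reduction of $\lambda$. Since $E$ is irreducible on $P$, we have $V\cong E\otimes Y$, where $Y=\operatorname{Hom}_P(E,V)$ is an $\widetilde S$-module. By hypothesis $\widetilde C$ has a nonzero fixed vector on $\bar\lambda\otimes Y$. By Frobenius reciprocity, $\widetilde S$ has one on $(\Ind_{\widetilde C}^{\widetilde S}\bar\lambda)\otimes Y$. Hence, for some $\psi\in\Irr(\widetilde S)$ over $\lambda$, the tensor product of $Y$ with a reduction of $\psi$ has a trivial composition factor. Comparing Brauer characters, we get $t_S(V)\geq[\chi_{\widetilde S},\psi]$, and \eqref{mult} applies.
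\end{proof}

\section{bounding the Fitting height}

In this section $\Gamma$, $G$, $A$ and $m$ are as in Theorem \ref{A}, and $h=h(G)\geq1$.

\begin{definition}
For a subset $X$ of $\Gamma$ put
$$\alpha(X)=\frac1{|\Gamma|}\sum_{g\in\Gamma}|A^g\cap X|,$$
and write $\alpha(x)$ for $\alpha(\{x\})$. For $0\leq i<h$, let $a_i$ be the maximum of $\alpha(H)$ over all subgroups $H$ of $\Gamma$ with $G_i\not\leq H$. For $i<0$ put $a_i=|A|$.
\end{definition}

Clearly $\alpha(x)$ is a class function, $\alpha(X)=\sum_{x\in X}\alpha(x)$, and $1\leq a_i\leq|A|$. If $L\leq\Gamma$ acts transitively on $\Omega$ with point stabilizer $H$, then averaging over the conjugates of $H$ in $L$ gives
\begin{equation}\label{average}
\alpha(H)=\sum_{x\in L}\alpha(x)f_\Omega(x).
\end{equation}

\begin{definition}
Let $L\leq\Gamma$ act on an elementary abelian group $W$, possibly trivial, and let $0\leq s<h$. We call the pair $(L,W)$ \emph{$s$-deep} if either $G_s\not\leq L$, or $G_s\leq L$ and $G_s$ acts nontrivially on $W$.
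\end{definition}

\begin{lemma}\label{deep}
If $(L,W)$ is $s$-deep and $t\geq0$ is an integer, then
$$\alpha(\{x\in L: r_W(x)\leq2^t\})\leq a_{s-17-4t}.$$
\end{lemma}

\begin{proof}
Put $e=17+4t$. We may assume that $s\geq e$. Let $J$ be the subgroup generated by the elements in question. If $G_{s-e}\leq J$, then $G_s$ acts nontrivially on $W$, so the image of $G_{s-e}$ in $GL(W)$ has Fitting height greater than $e$. This contradicts Lemma \ref{rank}. Thus $G_{s-e}\not\leq J$, and $\alpha(J)\leq a_{s-e}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Put $i_0=24+2\log m+6\log|A|$ and $\rho=0.98^{1/35}$. We shall show that
\begin{equation}\label{claim}
a_i\leq|A|\rho^{\,i-i_0}\qquad\text{for all integers } i<h.
\end{equation}
Since $a_{h-1}\geq1$ and $\log(1/\rho)>1/1201$, this gives $h\leq1+i_0+1201\log|A|$, which is the assertion.

The inequality \eqref{claim} is trivial for $i\leq i_0$. Let $i_0<i<h$ and assume \eqref{claim} for all smaller indices. Put $b=|A|\rho^{\,i-35-i_0}$, so that $b\geq a_{i-35}\geq1$. Let $H$ be a subgroup of $\Gamma$ with $G_i\not\leq H$. We must prove that $\alpha(H)\leq0.98\,b$. The argument is divided into six steps.

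\medskip
\textit{Step 1. If $(L,W)$ is $(i-2)$-deep, then}
$$\sum_{\substack{x\in L\\ r_W(x)\leq16}}\alpha(x)\leq b\qquad\textit{and}\qquad\sum_{\substack{x\in L\\ r_W(x)>16}}\alpha(x)2^{-r_W(x)/2}\leq0.01\,b.$$

The first inequality is Lemma \ref{deep} with $t=4$. For $t\geq5$, the elements with $2^{t-1}<r_W(x)\leq2^t$ contribute at most $2^{-2^{t-2}}a_{i-19-4t}$ to the second sum. By induction $a_{i-19-4t}\leq b\rho^{-4(t-4)}\leq2^{t-4}b$. Finally $\sum_{t\geq5}2^{t-4-2^{t-2}}<0.01$.

\medskip
\textit{Step 2. We may assume that $\Gamma$ has a chief factor $V=X/Y$ below $G$ such that $Y\leq H$, $X\not\leq H$ and $[V,G_{i-1}]=V$.}

\medskip
Among the normal subgroups $Y$ of $\Gamma$ with $Y\leq G_i$ and $G_i\not\leq HY$, choose a maximal one. Replacing $H$ by $HY$ does not decrease $\alpha(H)$, so we assume that $Y\leq H$. Let $V=X/Y$ be a chief factor of $\Gamma$ with $X\leq G_i$. It is a $p$-group for some prime $p$. By maximality $G_i\leq HX$, and so $X\not\leq H$.

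Suppose that $G_{i-1}$ centralizes $V$, and put $N=G_i/Y$. Then $N=(N\cap H/Y)V$ with $V\leq Z(N)$. Hence $N'\leq H/Y$, and the maximality of $Y$ forces $N'=1$. So the nilpotent group $F=G_{i-1}/G_i$ acts on $N$, and $[N,F]=N$. The centralizer of $O_{p'}(F)$ in $O_p(N)$ is an $F$-invariant direct factor $B$ of $N$ containing $V$. Thus $[B,F]=B\neq1$, although $F$ induces a $p$-group on the $p$-group $B$. This contradiction proves the step.

\medskip
From now on, bars denote images in $\overline\Gamma=\Gamma/C_\Gamma(V)$. This group acts faithfully and irreducibly on the dual module $V^*$.

\medskip
\textit{Step 3. There are a prime $q\neq p$ and a normal $q$-subgroup $P\neq1$ of $\overline\Gamma$ with $\Phi(P)\leq Z(P)$ and $[P,\overline G_{i-2}]=P$.}

\medskip
This is the usual Hall--Higman reduction. Let $n$ be maximal with $\overline G_n\neq1$, so that $n\geq i-1$. Let $Q$ be a nontrivial Sylow $q$-subgroup of the nilpotent group $\overline G_n$. Then $q\neq p$, as $O_p(\overline\Gamma)=1$. Put $D=O^q(\overline G_{n-1})$, and note that $Q\leq D\leq\overline G_{i-2}$. Since $[Q,\overline G_{n-1}]=Q$, the group $D$ does not centralize $Q$.

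Choose $P\leq Q$ minimal among the normal subgroups of $\overline\Gamma$ that $D$ does not centralize. If $[P,D]<P$, then $D$ centralizes both $[P,D]$ and $P/[P,D]$. It then induces a $q$-group on $P$, which is impossible since $O^q(D)=D$. So $[P,D]=P$. By minimality $D$ centralizes $\Phi(P)$, and hence so does its subgroup $P$.

\medskip
\textit{Step 4. Let $0\neq\nu\in V^*$, and let $K$ be the pointwise stabilizer in $\Gamma$ of the orbit $\nu P$. Then $\alpha(K)\leq0.69\,b$.}

\medskip
Let $U$ be the span of $\nu P$ in $\widehat V=V^*\otimes\overline{\mathbb F}_p$, and let $\theta\in\Irr(P)$ be a constituent of $U$. Since $C_{\widehat V}(P)=0$, we have $\theta\neq1_P$. Let $T$ be the stabilizer of $\theta$ in $\Gamma$, let $V_\theta$ be the $\theta$-homogeneous component of $\widehat V$, and put
$$M=P/Z(\theta),\qquad C=C_T(P/\ker\theta).$$
As $K$ acts trivially on the $P$-module $U$, we have $[P,K]\leq C_P(U)\leq\ker\theta$. Thus $K\leq C$. Also $K$ centralizes the nonzero subspace $U\cap V_\theta$.

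The pair $(T,M)$ is $(i-2)$-deep. Indeed, suppose that $G_{i-2}\leq T$. As $[P,G_{i-2}]=P$ and $\theta\neq1_P$, the character $\theta$ is not linear, and so $[M,G_{i-2}]=M\neq1$. Hence Step 1 gives
\begin{equation}\label{Tsum}
\sum_{x\in T}\alpha(x)2^{-r_M(x)/2}\leq1.01\,b.
\end{equation}

Call $g\in\Gamma$ \emph{exceptional} if $t_S(V_\theta)\geq\theta(1)/(2|A|)$, where $S=A^g\cap T$. We claim that every other $g$ satisfies
\begin{equation}\label{drop}
|A^g\cap K|\leq\frac23\sum_{x\in A^g\cap T}2^{-r_M(x)/2}.
\end{equation}
Suppose that \eqref{drop} fails for $g$. Each element of $S\cap C$ contributes $1$ to the sum, so $|S\cap C|<\frac32|S\cap K|$. Therefore $S\cap C=S\cap K$, and this group has a nonzero fixed vector on $V_\theta$. Furthermore, the elements of $S\setminus C$ contribute less than $|S\cap C|/2$ in total. By Lemma \ref{weil}, $g$ is exceptional, as claimed.

Next we count the exceptional elements. Put $u=|\Gamma:T|$. Let $e$ be the number of $\Gamma$-conjugates $\eta$ of $\theta$ with $t_{A_\eta}(V_\eta)\geq\theta(1)/(2|A|)$, where $A_\eta$ is the stabilizer of $\eta$ in $A$. The proportion of exceptional elements in $\Gamma$ is $e/u$. These $e$ characters form at least $e/|A|$ orbits under $A$, and each orbit yields its own direct summand $\Ind_{A_\eta}^AV_\eta$ of the $A$-module $\widehat V$. By \eqref{ind},
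$$m\geq t_A(\widehat V)\geq\frac{e\,\theta(1)}{2|A|^2}.$$
We now average over $g$, using \eqref{drop} for the nonexceptional elements and $|A^g\cap K|\leq|A|$ for the others. With \eqref{Tsum} this gives
\begin{equation}\label{Kbound}
\alpha(K)\leq\frac23\cdot1.01\,b+\frac{2m|A|^3}{u\,\theta(1)}.
\end{equation}

It remains to bound $u\theta(1)$ from below. The group $P/\ker\theta$ is an extension of a cyclic group by $M$, so each of its subgroups has a generating set of size at most $1+2\log\theta(1)\leq2\theta(1)$. The nontrivial group $R=P/\bigcap_{g\in\Gamma}\ker\theta^g$ embeds in a direct product of $u$ copies of $P/\ker\theta$. Hence $R/\Phi(R)$ has dimension at most $2u\theta(1)$. Since $G_{i-2}$ acts nontrivially on this space, Lemma \ref{linear} yields
$$i-1\leq5+2\log(2u\theta(1)).$$
As $i>i_0$, we obtain $u\theta(1)>256\,m|A|^3$. So the last term of \eqref{Kbound} is less than $0.01\leq0.01\,b$, and $\alpha(K)\leq0.69\,b$.

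\medskip
\textit{Step 5. We have $\alpha(C_\Gamma(\nu))\leq0.94\,b$ for every $0\neq\nu\in V^*$.}

\medskip
Let $L$ be the setwise stabilizer of $\Omega=\nu P$ in $\Gamma$, let $K$ be the kernel of $L$ on $\Omega$, and put $W=P/C_P(\nu)\Phi(P)$. Then $W\neq1$, since $C_P(\nu)<P$. By Step 3 the pair $(L,W)$ is $(i-2)$-deep.

Apply Lemma \ref{ratio} to $\overline L$. It shows that the elements of $K$ have rank $0$ on $W$, that $f_\Omega(x)\leq3/4$ for $x\in L\setminus K$, and that $f_\Omega(x)\leq2^{-r_W(x)}$ for all $x\in L$. By \eqref{average} and Steps 1 and 4,
$$\alpha(C_\Gamma(\nu))\leq\tfrac14\alpha(K)+\tfrac34\,b+0.01\,b\leq0.94\,b.$$

\medskip
\textit{Step 6. Conclusion.}

\medskip
Now put $L=HX$ and $W=X/(H\cap X)$, and let $\Omega$ be the set of cosets of $H$ in $L$. By Step 2, $W$ is a nontrivial quotient of $V$ and the pair $(L,W)$ is $(i-2)$-deep. The normal subgroup $V$ of $L/Y$ is transitive on $\Omega$, so $f_\Omega(x)\leq2^{-r_W(x)}$ for $x\in L$ by Lemma \ref{ratio}(a).

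Choose $0\neq\nu\in V^*$ vanishing on $(H\cap X)/Y$. Every element of $L$ of rank $0$ on $W$ fixes $\nu$, and every other element of $L$ satisfies $f_\Omega(x)\leq1/2$. By \eqref{average} and Steps 1 and 5,
$$\alpha(H)\leq\tfrac12\alpha(C_\Gamma(\nu))+\tfrac12\,b+0.01\,b\leq0.98\,b.$$
This proves \eqref{claim}, and with it the theorem.
\end{proof}

\section{fixing size and abnormal subgroups}

\begin{proof}[Proof of Theorem \ref{B}]
Put $\Gamma=G\rtimes A$. A chief series of $\Gamma$ through $G$ can be refined below $G$ to an $A$-composition series of $G$. By the Jordan--H\"older theorem, $t_A(V)\leq\mathbf c(G;A)$ for every chief factor $V$ of $\Gamma$ below $G$. Now apply Theorem \ref{A}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $V=X/Y$ be a chief factor of $\Gamma$ below $G$. Let $U/U_0$, with $Y\leq U_0<U\leq X$, be a trivial factor in an $A$-composition series of $V$. For $u\in U$ we have $A^u\leq U_0A$, and hence $u\in\langle A,A^u\rangle\leq U_0A$. Thus $U=U_0(A\cap U)$, and so $A\cap U_0<A\cap U$. It follows that $t_A(V)\leq\ell(A)\leq|A|$. Theorem \ref{A} applies with $m=|A|$.
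\end{proof}

Normalizers of pronormal subgroups are abnormal. In a solvable group, so are the projectors for any saturated formation containing all nilpotent groups (see \cite{DH}). Theorem \ref{C} therefore applies to these subgroups, for instance to supersolvable projectors.

\begin{example}\label{ex}
The following standard constructions show that both logarithms in Theorem \ref{A} are needed.

(a) Suppose that an elementary abelian group $A$ of order $2^k$ acts fixed point freely on a solvable group $G$ of odd order with $h(G)=k$. Let $V$ be a faithful $GA$-module over $\mathbb F_p$, where $p\nmid 2|G|$. Let a further involution $z$ invert $V$ and centralize $GA$. Then $A\times\langle z\rangle$ acts fixed point freely on $V\rtimes G$, which has Fitting height $k+1$. So for every $k$ there is a coprime action with $\mathbf c(G;A)=0$ and $h(G)=k=\log|A|$. Here $A$ is a Carter subgroup of $GA$, and hence is abnormal.

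(b) Let $G$ be the iterated permutational wreath product of $n$ cyclic groups whose orders are alternately $2$ and $3$, and let $A=1$. Then $h(G)=n$, and we may take $m=3^{n-1}$.
\end{example}

Following Ercan, G\"ulo\u{g}lu and Jabara \cite{EGJ}, an action of $A$ on $G$ is called \emph{good} if $H=[H,B]C_H(B)$ for every $B\leq A$ and every $B$-invariant subgroup $H$ of $G$. Their bound for the Fitting height under a good fixed point free action assumes, among other things, that $A$ is nilpotent. We close with a bound that holds for every $A$.

\begin{corollary}
If the action of $A$ on the solvable group $G$ is good, then
$$h(G)\leq1207\log|A|+2\log\max\{1,\ell(C_G(A))\}+25.$$
\end{corollary}

\begin{proof}
If $U/U_0$ is a trivial factor in an $A$-composition series of $G$, then $U=[U,A]C_U(A)=U_0C_U(A)$. Hence $\mathbf c(G;A)\leq\ell(C_G(A))$, and Theorem \ref{B} applies.
\end{proof}

\end{document}
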